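\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Hawking Luminosity of Braneworld Black Holes\\[2mm] from the Black String}
\vskip 8mm
{\bf ABSTRACT}
\end{center}
\begin{quote}
We construct analytically a time dependent solution of the linearized 5D Einstein and Israel equations which describes a black hole on an $AdS_4$ brane evaporating into a colder bath. To first order in the temperature difference, and for a brane close to the boundary, its luminosity is $N^2A(T_H^2-T_b^2)/8\hbar L^2$, where $A$ is the horizon area and $L$ the curvature radius of the brane. A second derivation reproduces this coefficient and expresses the near-equilibrium luminosity of any spherical black funnel as an integral over its horizon. For a flat Randall-Sundrum brane this gives the $\hbar N^2/M^2$ law proposed by Fabbri and Procopio, with a definite coefficient. In our solution the bulk apparent horizon ends on the event horizon of the brane, as they conjectured, while their near-horizon bulk dual of tunneling is absent.
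\end{quote}

\section{Introduction}

Braneworld holography turns the backreaction of quantum fields into a problem of classical gravity. In the Randall-Sundrum model RS2 \cite{RS}, an $AdS_5$ bulk of radius $1/k$ is dual to a cut-off CFT coupled to 4D gravity, with
\be\label{hol}
\frac{1}{k^2}=\frac{\hbar N^2}{\pi}\ .
\ee
Here and below $G_4=2kG_5=1$, and we keep one copy of the bulk. It was therefore conjectured that the evaporation of a black hole on the brane is a classical process in five dimensions \cite{conj}.

Fabbri and Procopio \cite{FP} tried to anticipate the features of such a process from the null geodesics of the static black string \cite{CHR}. They were led to a horizon receding at the rate
\be\label{FPrate}
\frac{dr}{dv}\sim-\frac{1}{(4Mk)^2}\sim-\frac{\hbar N^2}{M^2}\ ,
\ee
and to two conjectures. The first is that the bulk apparent horizon ends on the brane inside the brane apparent horizon, where it acts as the event horizon of the dual theory. The second is that gravitons leave the brane from the ``quantum ergosphere'' between the two and come back just outside it, giving a classical picture of tunneling. They had no time dependent solution behind these statements, and their comparison with the Gregory-Laflamme (GL) instability \cite{GL} did not reproduce \eqref{FPrate}.

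Much has been learned since. Large static RS2 black holes have been found numerically \cite{FW}, so evaporation at order $N^2$ is not automatic. It is understood to require a ``black funnel'', a bulk horizon which joins the black hole to a bath \cite{HMR,SW}. On fixed backgrounds, funnels carrying heat were constructed numerically in \cite{FMS,Santos}. Their flux is known analytically in the hydrodynamic limit, where the CFT is much hotter than the Hawking temperature \cite{FMS}, and at large spacetime dimension $D$ \cite{LSW}. With dynamical gravity on the brane, evaporation was obtained in \cite{ELSTW} by integrating the large $D$ effective equations numerically. As its authors point out, gravity on the brane is not close to lower dimensional Einstein gravity in that limit. To our knowledge, no analytic evaporating solution with a determined rate has been given for the physical case of a 3-brane in five dimensions.

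We shall give one, at first order in the departure from equilibrium. Following Chamblin and Karch \cite{CK}, who proposed that the GL instability of the black string on an $AdS_4$ brane is dual to evaporation, we study the spherical perturbations of that string. They are reduced to ordinary differential equations in section 2. In section 3 we show that the lightest graviton has a slow mode and compute its frequency, and in section 4 we read off the luminosity. Section 5 rederives the result from the horizon equations and extends it to general funnels, including that of the flat brane. The two conjectures of \cite{FP} are examined in section 6, and section 7 contains our conclusions.

\section{GL perturbations and the light graviton}

The black string on a Karch-Randall brane \cite{KR} is
\be\label{string}
ds^2=a(w)^2\left[dw^2+g_{\mu\nu}dx^\mu dx^\nu\right],\qquad a=\frac{1}{kL\sin(w/L)}\ ,
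\ee
where $g$ is the Schwarzschild-$AdS_4$ metric
\be
g=-f\,dv^2+2\,dv\,dr+r^2d\Omega_2^2\ ,\qquad f=1-\frac{2M}{r}+\frac{r^2}{L^2}\ .
\ee
The horizon is at $r=r_h$, with surface gravity $\kappa$ given by
\be\label{kappa}
2\kappa=f'(r_h)=\frac{1}{r_h}+\frac{3r_h}{L^2}\ .
\ee
The brane, which has only tension, lies at the smallest $w=w_b>0$ with $a(w_b)=1$. The bulk extends from there to the conformal boundary $w=\pi L$. The black hole on that boundary does not gravitate, and serves as a bath at the fixed temperature $T_b=\hbar\kappa/2\pi$.

Let $g\to g+\epsilon\,Y(w)h_{\mu\nu}(x)$, with $h$ transverse and traceless. The linearized bulk equations and the Israel condition separate \cite{KR,HK} into
\be\label{Y}
a^{-3}(a^3Y')'=-m^2Y\ ,\qquad Y'(w_b)=0\ ,\qquad Y(\pi L)=0\ ,
\ee
and
\be\label{FPeq}
\mathcal E_{\mu\nu}[h]=-\frac{m^2}{2}h_{\mu\nu}\ ,
\ee
where $\mathcal E$ is the linearization of $G_{\mu\nu}-3g_{\mu\nu}/L^2$. The condition at $w=\pi L$ keeps the metric of the bath fixed. We normalize $Y(w_b)=1$.

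For $kL\gg1$ the lowest eigenvalue of \eqref{Y} is very small \cite{KR,Miemiec}. Indeed $a^3Y'=-m^2\int_{w_b}^wa^3Y$, and the integral reaches its limiting value $1/2k$ close to the brane. One more integration gives, to leading order,
\be\label{light}
m^2=\frac{3}{2k^2L^4}\ ,\qquad Y=\frac14\left(2+3\cos\frac wL-\cos^3\frac wL\right).
\ee

We now turn to \eqref{FPeq}. A spherical mode can be written as
\be\label{h}
h=e^{\Omega v}\left[(J-fB)\,dv^2+2B\,dv\,dr+C\,dr^2+2r\beta\,d\Omega_2^2\right],
\ee
with $J,B,C,\beta$ functions of $r$. Apart from the exponential, $h^v{}_v=B$ and $h^r{}_v=J$. It is convenient to define
\be\label{defs}
D=\frac{(r^2\beta)'}{r^2}\ ,\qquad X=r^2fC\ ,\qquad p=m^2r-2\Omega\ .
\ee
The vanishing of the trace, and of the $r$ and $v$ components of the divergence, give respectively
\begin{align}
r^2B&=-2r\beta-\tfrac12X\ ,\label{trace}\\
X'&=4(rD+\beta)-(f'+2\Omega)\,r^2C\ ,\label{eqX}\\
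(r^2J)'&=-\Omega\,r^2B\ .\label{eqJ}
\end{align}

To evaluate $\mathcal E[h]$, we write $h$ as the Lie derivative of $g$ along $e^{\Omega v}(\alpha\partial_v+\beta\partial_r)$ plus a perturbation of Bardeen's form \cite{Bardeen},
\be\label{bardeen}
-e^{2\Psi}\left(1-\frac{2\mathcal M}{r}+\frac{r^2}{L^2}\right)dv^2+2e^{\Psi}dv\,dr+r^2d\Omega_2^2\ ,
\ee
with $\delta\mathcal M=\mu(r)e^{\Omega v}$ and $\delta\Psi=\psi(r)e^{\Omega v}$. Matching the $rr$, $vr$ and $vv$ components gives $\alpha'=C/2$, $\psi=-D-\Omega\alpha$ and
\be\label{J}
r^2J=2r\mu-\tfrac12fX+2r^2fD-\left(f'+\frac{2f}{r}-2\Omega\right)r^2\beta\ .
\ee
The Lie derivative does not contribute to $\mathcal E$. The remainder gives $\mathcal E_{rr}=2\psi'/r$, $\mathcal E^v{}_v=-2\mu'/r^2$ and $\mathcal E^r{}_v=2\Omega\mu/r^2$, each times $e^{\Omega v}$. Hence \eqref{FPeq} becomes
\begin{align}
D'&=\tfrac14\,p\,C\ ,\label{eqD}\\
\mu'&=\tfrac14m^2r^2B\ ,\label{eqmu}\\
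I&\equiv\Omega\mu+\tfrac14m^2r^2J=0\ .\label{I}
\end{align}
The angular equation needs no separate check. The tensor $\mathcal E+m^2h/2$ is conserved, and if its $(v,r)$ block vanishes then so does its angular part.

These equations are not independent. Define
\be\label{mu0}
2\bar\mu=-\tfrac14pX-r^2(f'+2\Omega)D+\left(\frac{6r^2}{L^2}+m^2r^2+2\Omega r\right)\beta\ .
\ee
We differentiate \eqref{mu0} and \eqref{J}, using only \eqref{defs}, \eqref{eqX}, \eqref{eqD} and $(r^2f')'=6r^2/L^2$. The terms in $D$ cancel in both cases, and with \eqref{trace} we get
\begin{align}
2\bar\mu'&=-m^2\left(\tfrac14X+r\beta\right)=\tfrac12m^2r^2B\ ,\\
(r^2J)'&=2(\mu-\bar\mu)+2r\mu'-\tfrac12(m^2r+2\Omega)\,r^2B\ .
\end{align}
Thus \eqref{eqJ} and \eqref{eqmu} hold together if and only if $\mu=\bar\mu$, and they then imply $I'=0$.

The problem has been reduced to the third order system \eqref{defs}, \eqref{eqX}, \eqref{eqD} for $(\beta,D,C)$. The other functions follow algebraically from \eqref{trace}, \eqref{J} and $\mu=\bar\mu$. The only remaining condition is that the constant $I$ vanish, and this will fix $\Omega$.

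\section{Analysis of the slow mode}

Consider first $\Omega=m^2=0$. The solution which decays at infinity and is regular on the future horizon is elementary:
\be\label{zero}
D=0\ ,\qquad\beta=\frac{L^2}{3r^2}\ ,\qquad C=\frac{4L^2}{3r^2f^2}\int_{r_h}^r\frac{f(s)}{s^2}\,ds\ .
\ee
From \eqref{mu0} we get $\mu=1$, so this is a unit change of the mass, written in transverse traceless gauge. By \eqref{eqJ} $r^2J$ is constant, and evaluating \eqref{J} at the horizon we find
\be\label{Q}
r^2J=2r_h-\frac{2\kappa L^2}{3}=\frac{3r_h^2-L^2}{3r_h}\ .
\ee
Regularity has therefore tied a change of mass to a radial flux. This is the origin of the evaporation.

We shall now show that \eqref{zero} continues to a true mode for small $m^2$, at any fixed $r_h$ and $L$. Imposing regularity at $r_h$ and $D(\infty)=0$, the system is equivalent to
\begin{align}
\beta(r)&=\frac1{r^2}\left(c+\int_{r_h}^rs^2D\,ds\right),\label{i1}\\
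C(r)&=\frac{4}{r^2f^2}\int_{r_h}^rf(s)\,(sD+\beta)\,\exp\left(-2\Omega\int_s^r\frac{dx}{f(x)}\right)ds\ ,\label{i2}\\
D(r)&=-\frac14\int_r^\infty(m^2s-2\Omega)\,C\,ds\ ,\label{i3}
\end{align}
where $c$ is a normalization constant. Take $D$ continuous on $[r_h,\infty)$, with finite norm $\|D\|=\sup r^2|D|$, and let $\Omega$ be complex with $|\Omega|\le\kappa/2$. The exponential in \eqref{i2} is then bounded by a constant times $[(1-r_h/r)/(1-r_h/s)]^{1/2}$. With constants $c_i$ depending only on $r_h$ and $L$, the first two equations give in turn
\be
|rD+\beta|\le\frac{c_1(|c|+\|D\|)}{r}\ ,\qquad|C|\le\frac{c_2(|c|+\|D\|)}{r^4}\ .
\ee
The right hand side of \eqref{i3} therefore has norm at most
\be
c_3\,(|m^2|+|\Omega|)\,(|c|+\|D\|)\ .
\ee
For small $m^2$ and $\Omega$ the iteration converges. It gives a unique solution for each $c$, analytic in $(\Omega,m^2)$, and for $c=L^2/3$ it reduces to \eqref{zero} at the origin.

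The constant $I$ can be evaluated at $r_h$, where $X=0$. It is thus analytic as well, and by \eqref{Q}
\be
I=\Omega+\frac{3r_h^2-L^2}{12\,r_h}\,m^2+O(\Omega^2,\Omega m^2,m^4)\ .
\ee
By the implicit function theorem $I=0$ has exactly one small root. It is real for real $m^2$, and equals
\be\label{Omega}
\Omega=-\frac{3r_h^2-L^2}{12\,r_h}\,m^2+O(m^4)\ .
\ee

It remains to check the two ends. The horizon is a regular singular point of the system, with exponents $0,\,0,\,-2-\Omega/\kappa$. Our solution is bounded, so it is analytic there, and \eqref{h} is smooth across the future horizon. Infinity is also a regular singular point, where
\be
\beta\sim r^{\Delta-2},\quad r^{1-\Delta},\quad r^{-3}\ ,\qquad\Delta=\tfrac32+\sqrt{\tfrac94+m^2L^2}\ .
\ee
The first behavior is excluded by the bound $\beta=O(1/r)$. For small $m^2>0$ it follows that $\beta=O(r^{1-\Delta})$, $C=O(r^{-2-\Delta})$ and $\mu=O(r^{3-\Delta})$, and \eqref{I} gives $J=O(r^{1-\Delta})$. All components of $h$ in the static orthonormal frame are then $O(r^{-\Delta})$, which is the normalizable falloff. Conversely, any regular normalizable mode with small $\Omega$ satisfies \eqref{i1}--\eqref{i3}, so the slow mode is unique.

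Taking for $m^2$ the light eigenvalue \eqref{light}, we obtain the 5D solution
\be\label{sol}
ds^2=a(w)^2\left[dw^2+g+\epsilon\,Y(w)\,h\right],\qquad\Omega\simeq-\frac{3r_h^2-L^2}{8k^2L^4r_h}\ .
\ee
To leading order in $1/kL$ every function in it is given in closed form by \eqref{light}, \eqref{trace}, \eqref{zero} and \eqref{Q}.

For $r_h>L/\sqrt3$ the perturbation decays, and it is uniformly small outside the horizon for all $v\ge0$. For $r_h<L/\sqrt3$ it is a GL instability. The threshold is the point where the specific heat changes sign, as expected in \cite{CK} and in agreement with the known static modes \cite{Prestidge,HK,MS}.

\section{Hawking radiation in the dual theory}

On the brane the metric takes the form \eqref{bardeen}, and the mass inside the apparent horizon is
\be
M(v)=M+\delta M\ ,\qquad\delta M=\epsilon\,\mu(r_h)\,e^{\Omega v}\ .
\ee
The luminosity is therefore $\mathcal L=-dM/dv=-\Omega\,\delta M$.

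We want to express it through the temperatures. From \eqref{kappa} and $\delta M=\kappa r_h\delta r_h$, the surface gravity associated with $M(v)$ exceeds that of the bath by $\delta\kappa$, where
\be
\kappa\,\delta\kappa=\frac{3r_h^2-L^2}{2L^2r_h^3}\,\delta M\ .
\ee
The factor $3r_h^2-L^2$ is the same as in \eqref{sol}, and so
\be\label{Lgeom}
\mathcal L=\frac{r_h^2}{4k^2L^2}\,\kappa\,\delta\kappa\ .
\ee
We now use \eqref{hol}, $T_H=\hbar(\kappa+\delta\kappa)/2\pi$ and $A=4\pi r_h^2$. To first order in $T_H-T_b$, and to leading order in $1/kL$, we arrive at our main result,
\be\label{main}
\frac{dM}{dv}=-\frac{N^2A}{8\hbar L^2}\left(T_H^2-T_b^2\right).
\ee

The classical bulk evolution thus obeys a radiation law of order $N^2$, with no adjustable parameter. A black hole hotter than the bath always loses mass. If its specific heat is positive it cools down to $T_b$. If it is negative it heats up further, and this runaway is the GL instability. The identification proposed in \cite{CK} is thereby made quantitative.

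In terms of the radius of the apparent horizon, \eqref{main} reads
\be\label{rate}
\frac{dr^{\rm AH}}{dv}=-\frac{\kappa r_h}{4k^2L^2}\left(1-\frac{T_b}{T_H}\right).
\ee
For $r_h\sim L\sim M$ the prefactor is of order $1/(Mk)^2$, as in \eqref{FPrate}.\footnote{The GL estimate of \cite{FP} gave $(Mk)^{-3/2}$. It was obtained by superposing continuum modes with a fixed normalization, but the amplitude of a linear perturbation is arbitrary. In \eqref{rate} the amplitude has been eliminated in favor of the temperature difference.}

\section{General funnels and the flat brane}

The coefficient in \eqref{main} can also be obtained from the horizon alone, by an argument which applies to any spherical funnel. We use the method of Donos and Gauntlett \cite{DG}, who showed that stationary linear heat transport is governed by a Stokes flow on the horizon.

Take a static, spherically symmetric, asymptotically $AdS_5$ solution whose horizon has sections
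\be
ds^2+R(s)^2d\Omega_2^2\ .
\ee
We assume that $R\to\infty$, with $R'/R$ bounded, at both ends. The end $s\to-\infty$ is a black hole on the boundary, and the other end is the bath. Suppose that there is a stationary spherical first order perturbation, smooth on the future horizon and with static boundary metric, in which the surface gravities at the two ends differ by $\delta\kappa$. We shall compute the flux that it carries.

The generators of the perturbed horizon are $l=\partial_v+u(s)\partial_s$, where $K=\partial_v$ is the Killing vector and $u$ is of first order. Their expansion is $\theta=\nabla_iu^i$. In vacuum, the Raychaudhuri and Damour equations \cite{Damour} are
\begin{align}
l(\theta)&=\kappa\theta-\tfrac13\theta^2-\sigma_{ij}\sigma^{ij}\ ,\\
\mathsterling_l\,\omega_i+\theta\omega_i&=\partial_i\kappa+\tfrac23\partial_i\theta-\nabla^j\sigma_{ij}\ ,
\end{align}
with $\kappa$ the inaffinity of $l$, $\sigma$ its shear and $\omega$ the rotation one-form. For a static horizon $\omega$ is a gradient, and we choose the sections so that it vanishes in the background. Both left hand sides are then of second order.

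The first equation gives $\theta=0$, that is $u=q/R^2$ with $q$ constant. The eigenvalues of the shear are then $(-2,1,1)\,uR'/R$, and the second equation becomes
\be
\kappa'=-2\left(\frac{uR'}{R}\right)'-6q\,\frac{R'^2}{R^4}\ .
\ee
The total derivative does not contribute at the ends. The drop in surface gravity along the funnel is therefore
\be\label{drop}
\delta\kappa=6k^3q\,\mathcal R\ ,\qquad\mathcal R\equiv\frac1{k^3}\int_{-\infty}^{\infty}\frac{R'^2}{R^4}\,ds\ .
\ee

To relate $q$ to the energy flux, consider $F=dK$. The Einstein equations give $\nabla_aF^{ab}\propto K^b$. If $x^1,x^2$ are the coordinates other than $v$ and the angles, it follows that $\oint_{S^2}\sqrt{-g}\,F^{12}$ is constant throughout the bulk.

At the horizon we use Gaussian null coordinates, in which $g_{vv}\simeq-2\kappa\rho$ and $g^{\rho s}=u$. Then $F^{\rho s}=2\kappa u$, and the constant equals $8\pi\kappa q$. Near the boundary we use the expansion $(kz)^{-2}(dz^2+g_0+\dots+z^4g_4+\dots)$, for which $\langle T^r{}_t\rangle=(g_4)^r{}_t/4\pi G_5k^3$ \cite{dHSS}. With the same orientation the constant is
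\be
-\oint_{S^2}\sqrt{-g}\,F^{zr}=-\frac{16\pi r^2}{k^3}\,(g_4)^r{}_t=16\pi G_5\,\mathcal L\ .
\ee
Hence $\mathcal L=k\kappa q$, and \eqref{drop} gives
\be\label{ohm}
\mathcal L=\frac{\kappa\,\delta\kappa}{6k^2\mathcal R}=\frac{2\pi N^2}{3\hbar\,\mathcal R}\,T_H\,(T_H-T_b)\ .
\ee
The pure number $\mathcal R$ is a thermal resistance, determined by the equilibrium horizon. A formula of similar type, with the boundary geometry in place of the horizon, was found in the hydrodynamic limit in \cite{FMS}. No gradient expansion is involved in \eqref{ohm}.

For the string \eqref{string}, extended to $0<w<\pi L$, we have $R=ar_h$ and $ds=a\,dw$. Thus
\be
\mathcal R=\frac{L^2}{r_h^2}\int_0^\pi\sin x\,\cos^2x\,dx=\frac{2L^2}{3r_h^2}\ ,
\ee
and \eqref{ohm} coincides with \eqref{Lgeom}. This is an independent check of sections 2--4.

Let us now consider the flat brane. For the Schwarzschild black string $R\propto e^{-ks}$, and the integral diverges towards the AdS horizon. For a localized black hole, regularity at the tip forces $q=0$. This is consistent with the absence of radiation in both solutions \cite{FRW,FW}.

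The Hartle-Hawking funnel of \cite{SW} behaves differently. There $R$ grows exponentially at the black hole end and linearly at the planar end, so $\mathcal R$ is finite. It is also independent of $M$, the only scale on the boundary. The flowing solutions required above were constructed numerically in \cite{Santos}, and we take their existence as an input. At leading order in $1/Mk$ the brane obeys $G_{\mu\nu}=8\pi\langle T_{\mu\nu}\rangle$ \cite{dHSS,FW}, so that $dM/dv=-\mathcal L$. With $\kappa=1/4M$ we get
\be\label{flat}
\frac{dr^{\rm AH}}{dv}=-\frac{1-T_b/T_H}{3\mathcal R}\;\frac{1}{(4Mk)^2}\ .
\ee
This is \eqref{FPrate}, with its coefficient and its dependence on the state.\footnote{The bath gravitates on the brane, with a Hubble rate of order $1/kM^2$. Equation \eqref{flat} therefore applies for $1/Mk\ll|1-T_b/T_H|\ll1$, with $T_b$ the instantaneous bath temperature.} We have not evaluated $\mathcal R$ for this funnel, whose profile is known only numerically. Equation \eqref{ohm} predicts that it fixes the slope at equilibrium of the flux curve of \cite{Santos}.

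\section{Features of the evaporating 5D solution}

We return to the solution \eqref{sol} and locate its horizons. We take $\Omega<0$, so that the whole future is under perturbative control. The functions $\mu$, $\beta$ and $J$ are evaluated at $r_h$.

From \eqref{bardeen}, the apparent horizon of the brane has areal radius
\be
r^{\rm AH}_{\rm brane}=r_h+\frac{\epsilon\mu\,e^{\Omega v}}{\kappa r_h}\ .
\ee
The bulk event horizon is the null hypersurface $r=r_h+\epsilon\chi\,Y(w)e^{\Omega v}$ which tends to $r_h$ at late times. Derivatives with respect to $w$ enter the null condition only at second order, and that condition gives $2(\kappa-\Omega)\chi=J$. The same equation determines the event horizon of the 4D metric on the brane, so the bulk event horizon ends there.\footnote{This agrees with the general discussion of event horizons in \cite{Wang}.} By \eqref{J}, $\chi+\beta=\mu/r_h(\kappa-\Omega)$. The areal radius of the event horizon in the slice $w$, without the warp factor, is then
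\be\label{EH}
r^{\rm EH}(w)=r_h+\frac{\epsilon\mu\,Y(w)\,e^{\Omega v}}{r_h(\kappa-\Omega)}\ .
\ee

The generators move along the string with velocity $dw/dv=-\epsilon\chi Y'e^{\Omega v}$, which points away from the brane during evaporation. Using \eqref{Y}, their expansion is
\be
\theta=2\,\partial_v\ln r^{\rm EH}+a^{-3}\partial_w\!\left(a^3\frac{dw}{dv}\right)=\frac{2\epsilon\,Ye^{\Omega v}}{r_h^2(\kappa-\Omega)}\,I=0\ .
\ee
The sections of the bulk event horizon are thus marginally trapped at this order. The equation $I=0$ which fixed the evaporation rate says that the area lost near the brane is carried away by the flow.

There is no other marginal surface nearby. Displacing a $v={\rm const}$ section by a small $\delta r(w)$ changes the expansion by
\be
\delta\theta=\frac{2\kappa}{r_h}\,\delta r-a^{-3}(a^3\delta r')'\ .
\ee
This operator is positive with the boundary conditions of \eqref{Y}, and angular dependence only adds a positive term. We conclude that on the brane
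\be\label{split}
r^{\rm AH}_{\rm bulk}=r^{\rm EH}\ ,\qquad r^{\rm AH}_{\rm bulk}-r^{\rm AH}_{\rm brane}=\frac{1}{\kappa-\Omega}\,\frac{dr^{\rm AH}_{\rm brane}}{dv}\ .
\ee

This establishes the first conjecture of \cite{FP} at first order in $\epsilon$. During evaporation the bulk apparent horizon ends inside the brane one, on the 4D event horizon, and the region between them is York's quantum ergosphere \cite{York}. By \eqref{rate} its width is $\hbar N^2r_h(1-T_b/T_H)/4\pi L^2$. The ratio of width to recession rate is $1/\kappa$, whose Schwarzschild value $4M$ is twice the geodesic estimate of \cite{FP}.

The second conjecture requires more than a first order computation of a given geodesic. The negative energy at the horizon attracts light rays towards the brane \cite{Ishihara,LL}, and a ray leaving at a very small angle could feel this attraction for a long time. We shall show that the redshift at the horizon always overcomes it.

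Null geodesics are unaffected by the warp factor, so we use the metric $dw^2+g(w)$ and set $y=w-w_b$. We need only two properties near the horizon: $g(w)-g$ and its first derivatives are $O(\epsilon)$, and $\partial_wg(w)=O(\epsilon y)$. For \eqref{sol} they hold at all $v\ge0$, the second one because of the Israel condition. With a dot denoting the affine derivative, they imply
\be\label{ydd}
|\ddot y|=\tfrac12\left|\partial_wg_{\mu\nu}\,\dot x^\mu\dot x^\nu\right|\le c_4\,|\epsilon|\,y\,(\dot v^2+\dot r^2)\ .
\ee

Introduce the function
\be
\tau=v-(r-r_h)-\tfrac b2(r-r_h)^2\ ,
\ee
whose gradient is timelike near $r_h$. In the unperturbed string, a null geodesic with angular velocity $\dot\varphi$ obeys, at $r=r_h$,
\be
\ddot v=-\kappa\dot v^2+r_h\dot\varphi^2\ ,\qquad\ddot r=2\kappa\dot v\dot r\ ,\qquad r_h^2\dot\varphi^2\le2|\dot v\dot r|\ .
\ee
Therefore
\be
\ddot\tau\le-\kappa\dot v^2+2\left(\kappa+\frac1{r_h}\right)|\dot v\dot r|-b\,\dot r^2\ ,
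\ee
which is negative definite if we choose $b>(\kappa+1/r_h)^2/\kappa$. The set of null directions is compact. By continuity there are then $\gamma,\delta>0$, independent of $\epsilon$, such that for small $\epsilon$ all future directed null geodesics of the perturbed metric satisfy
\be\label{convex}
\dot\tau>0\ ,\qquad\ddot\tau\le-\gamma\,(\dot v^2+\dot r^2)\qquad\hbox{for}\quad|r-r_h|\le\delta\ .
\ee

Now take a ray which leaves the brane inside this shell, and define $W=\dot y-\nu y\dot\tau$ with $\nu>0$. Initially $W=\dot y>0$. At a first zero of $W$ we would have $y>0$ and, by \eqref{ydd} and \eqref{convex},
\be
\dot W=\ddot y-\nu^2y\dot\tau^2-\nu y\ddot\tau\ \ge\ y\,(\dot v^2+\dot r^2)\left(\nu\gamma-c_5\nu^2-c_4|\epsilon|\right).
\ee
This is positive for $\nu=\gamma/2c_5$ and small $\epsilon$, which is impossible at a first zero. Hence $\dot y>\nu y\dot\tau>0$ for as long as the ray stays in the shell, whatever its initial angle and angular momentum.

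The ergosphere has width $O(\epsilon)$, far smaller than $\delta$. A graviton emitted from it moves steadily away from the brane until it leaves the shell or reaches the boundary of the bath. It cannot make the short excursion across the apparent horizon suggested in \cite{FP}. The argument does not use the field equations, so it covers any nonlinear solution obeying the same two bounds, and it also holds for $L=\infty$.

\section{Conclusions}

We have found an analytic 5D solution in which a brane black hole evaporates at order $N^2$, with the luminosity \eqref{main}. The same law follows from the general formula \eqref{ohm}, which gives \eqref{flat} for a flat brane. The horizons are arranged as conjectured in \cite{FP}, but the energy is carried by a flow along the bulk horizon, and gravitons do not tunnel near it.

The evaporation laws and \eqref{split} hold to first order in the temperature difference, and \eqref{flat} relies on funnels whose existence is known numerically. They do not decide whether a black hole on a flat brane can evaporate at order $N^2$ into empty space.

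\end{document}
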